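\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\la}{\lambda}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Specht modules with trivial source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd prime $p$ we classify the Specht modules for symmetric
groups that have trivial source in characteristic $p$. The answer is a
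recursive condition on the $p$-quotient of the labelling partition. The
same condition picks out the irreducible characters that are afforded by
summands of $p$-adic permutation lattices. It follows that in
characteristic $3$ only the simple Specht modules have trivial source,
whereas for $p\ge5$ there are non-simple examples of arbitrarily large
weight. The proof applies the Brauer homomorphism to Specht modules and
to their resolutions by Young modules.
\end{abstract}

\maketitle

\section{Introduction}

The classification of the Specht modules with trivial source was begun
by Hudson \cite{Hudson} and continued by Jiang \cite{Jiang}, who between
them dealt with hooks, two-part partitions and some blocks of small
weight. Our aim is to complete it in all odd characteristics.

Throughout, $F$ is an algebraically closed field of odd characteristic
$p$. A module for a finite group over $F$ is a \emph{$p$-permutation
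module} if it is a direct summand of a permutation module. The
indecomposable $p$-permutation modules are exactly the modules with
trivial source. A $p$-permutation module $M$ lifts uniquely to a summand
of a permutation lattice in characteristic zero, and we write $\chi_M$
for the character of this lift. Given a partition $\la$ of $n$, let
$\chi^\la$ be the corresponding irreducible character of $S_n$ and
$S^\la$ the Specht module over $F$. Since $p$ is odd,
$\End_{FS_n}(S^\la)=F$ by \cite[13.17]{James}, so $S^\la$ is
indecomposable.

The classification is most easily stated on James' abacus. The elements
of $\beta(\la)=\{\la_i-i: i\ge1\}$ are \emph{beads}, all other integers
are \emph{gaps}, and the residue classes modulo $p$ are \emph{runners}.
The beads on a runner form, after rescaling and translation, the bead
set of a partition, called the \emph{component} on that runner. The
components make up the $p$-quotient of $\la$. A runner is \emph{active}
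if its component is non-empty.

Following James and Mathas \cite{JM}, we call $\la$ \emph{separated} if,
given any two distinct runners, the last bead on one of them precedes
the first gap on the other. The \emph{level} of an active runner is then
the number of other runners whose first gap comes after its last bead.
It lies between $0$ and $p-1$, and it is the leg length of every rim
$p$-hook on that runner. We make two further definitions, the first of
them recursive.
\begin{itemize}
\item A partition is \emph{$j$-pure} if either it is a $p$-core, or it is
separated and has a unique active runner, which has level $j$ and a
$j$-pure component.
\item A partition is \emph{admissible} if it is separated and, for each
active runner, the level $j$ of that runner is even and its component is
$j$-pure.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and let $\la$ be a partition of $n$. The
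following are equivalent.
\begin{itemize}
\item[(i)] The Specht module $S^\la$ has trivial source.
\item[(ii)] There is a $p$-permutation $FS_n$-module $M$ with
$\chi_M=\chi^\la$.
\item[(iii)] The partition $\la$ is admissible.
\end{itemize}
\end{theorem}

For example, let $p=5$ and $\la=(6,4,4,1,1)$, so that
\[ \beta(\la)=\{5,2,1,-3,-4,-6,-7,-8,\ldots\}. \]
Only the runner containing $0$ is active. Its first gap is $-5$, its
last bead is $5$ and its component is the $5$-core $(2)$. Two of the
other runners have their first gaps at $6$ and $7$, and the remaining
two have their last beads at $-7$ and $-6$. So the level is $2$, and
$S^\la$ has trivial source. This module is not simple.

Our method comes from Wildon's paper \cite{Wildon} on vertices. He
showed that the Brauer homomorphism gives useful information about
Specht modules even when they are not known to have trivial source. For
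the partitions obtained by adding $wp$ boxes to the first row of a
$p$-core, he also found, inside the Brauer quotients, the Specht modules
obtained by removing $p$-hooks. We develop both ideas. In \S 4 we show
that for \emph{any} module $M$ as in (ii), taking the Brauer quotient at
a group generated by disjoint $p$-cycles has exactly the effect on
characters given by the Murnaghan--Nakayama rule. In \S 5 we deduce from
this that (ii) implies (iii). For the converse we apply the Brauer
homomorphism to a resolution of $S^\la$ by Young modules. The cohomology
of the resulting complexes is found in \S 6, and in \S 7 we show that
for admissible $\la$ it forces $S^\la$ to have trivial source.

The following consequences are proved in \S 8.

\begin{corollary}\label{cor:main}
\emph{(i)} If $p=3$ then $S^\la$ has trivial source if and only if it is
simple.

\emph{(ii)} If $p\ge5$ then there are non-simple Specht modules with
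trivial source in blocks of arbitrarily large weight.

\emph{(iii)} If $\la$ has weight less than $p$ then $S^\la$ has trivial
source if and only if $\la$ is separated and its active runners have
even level.
\end{corollary}

Earlier work on the problem is as follows. Hemmer \cite{Hemmer} proved
that in odd characteristic the simple Specht modules are signed Young
modules, and so have trivial source. These modules were classified by
Lyle \cite{Lyle} and Fayers \cite{Fayers04,Fayers05}. Hudson
\cite{Hudson} settled the blocks of weight one for $p>3$, and the groups
$S_{2p}$ and $S_{2p+1}$ for odd $p$. Jiang \cite{Jiang} settled hook
partitions in all characteristics, two-part partitions in odd
characteristic, and weight two in characteristic~$2$. In Rouquier blocks
of weight less than $p$, the form of Corollary~\ref{cor:main}(iii) can
be anticipated from the Morita equivalence of Chuang and Kessar
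\cite{CK}. The calculation in \S 6 is modelled on work of Cha{\l}upnik
\cite{Chal09,Chal15}, who obtained results of the same kind for
partitions with empty $p$-core. We do not treat characteristic $2$,
where the answer is different: for instance $S^{(3,1,1)}$ then has
trivial source \cite{Jiang}, although its rim $2$-hooks include one of
odd leg length.

\section{Brauer quotients of modules and complexes}

Let $G$ be a finite group, $R$ a $p$-subgroup of $G$ and $M$ an
$FG$-module. The \emph{Brauer quotient} of $M$ at $R$ is the
$FN_G(R)/R$-module
\[ M(R)=M^R\Big/\sum_{R'<R}\Tr_{R'}^R M^{R'}. \]
It is an additive functor of $M$. We collect the standard facts that we
need; see \cite{Broue} and \cite[\S\S5.8--5.11]{Linckelmann}.

\begin{theorem}\label{thm:facts}
Let $M$ and $N$ be $p$-permutation $FG$-modules.

\emph{(i)} Each $p$-subgroup $P$ of $G$ permutes a basis of $M$. If
$R\le P$, the elements of this basis fixed by $R$ give a basis of
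$M(R)$. The module $M(R)$ is again a $p$-permutation module, and
$M(R)(P/R)\cong M(P)$ if $R\unlhd P$. The Brauer quotient commutes with
tensor products and duals of $p$-permutation modules.

\emph{(ii)} If $M$ is indecomposable then $M(R)\ne0$ if and only if $R$
lies in a vertex of $M$. The map $M\mapsto M(Q)$ is a bijection between
the indecomposable $p$-permutation modules with vertex $Q$ and the
indecomposable projective $FN_G(Q)/Q$-modules.

\emph{(iii)} The restriction of $M$ to $N_G(R)$ is isomorphic to
$M(R)\oplus M'$, where $M'(R)=0$.

\emph{(iv)} We have $\dim\Hom_{FG}(M,N)=\langle\chi_M,\chi_N\rangle$. If
$y$ is a $p$-element then $\chi_M(y)=\dim M(\gen y)$. If $M(\gen y)=0$
then $\chi_M$ vanishes on all elements with $p$-part $y$.

\emph{(v)} A homomorphism $M\to N$ is split injective if and only if
$M(R)\to N(R)$ is injective for all $p$-subgroups $R$. The same holds
with `surjective' in place of `injective'. \hfill$\Box$
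\end{theorem}

We call a $p$-permutation module $M$ \emph{Schurian} if
$\End_{FG}(M)=F$. By (iv) this says that $\chi_M$ is irreducible. The
first part of the next lemma is the usual argument for simple modules
with trivial source; compare \cite{Okuyama}.

\begin{lemma}\label{lem:schurian}
Let $M$ be a Schurian $p$-permutation $FG$-module with vertex $Q$.

\emph{(i)} Every $p$-subgroup of $G$ normalised by $N_G(Q)$ lies in $Q$.

\emph{(ii)} If $G=G_1\times G_2$ then $M\cong M_1\boxtimes M_2$ for
Schurian $p$-permutation modules $M_1$ and $M_2$.
\end{lemma}

\begin{proof}
Put $N=N_G(Q)$. The module $M(Q)$ is projective for $N/Q$, so each of
its endomorphisms is a trace from the trivial subgroup. The Brauer
homomorphism $\End_{FQ}(M)\to\End_F(M(Q))$ is surjective, and takes
$\Tr_Q^G$ to $\Tr_1^{N/Q}$. Hence $\End_{FN}(M(Q))=F$. The head and
socle of an indecomposable projective module are isomorphic, so $M(Q)$
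is simple as well as projective. Therefore $N/Q$ has no non-trivial
normal $p$-subgroup. If $N$ normalises a $p$-subgroup $B$, then
$N\cap BQ$ is a normal $p$-subgroup of $N$, and so equals $Q$. Thus $Q$
is self-normalising in the $p$-group $BQ$, which proves (i).

In (ii), the product $Q_1\times Q_2$ of the projections of $Q$ is
normalised by $N$, and so equals $Q$. Hence $M(Q)=W_1\boxtimes W_2$,
where $W_i$ is a simple projective module for $N_{G_i}(Q_i)/Q_i$. If
$M_i$ corresponds to $W_i$ under Theorem~\ref{thm:facts}(ii), then
$M\cong M_1\boxtimes M_2$. Both factors are Schurian because $M$ is.
\end{proof}

We shall recognise permutation modules by the following lemma of Bouc
\cite{Bouc}.

\begin{lemma}\label{lem:bouc}
Let $P$ be a $p$-group and $Y$ a bounded cochain complex of permutation
$FP$-modules. If for all $R\le P$ the cohomology of $Y(R)$ is
concentrated in one fixed degree $d$, then $H^d(Y)$ is a permutation
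module.
\end{lemma}

\begin{proof}
If the first non-zero term of $Y$ has degree less than $d$, then the
differential leaving it is split injective by
Theorem~\ref{thm:facts}(v), and we may remove a contractible summand. The
same applies to a last term of degree greater than $d$. What finally
remains is a summand of $Y^d$.
\end{proof}

In our application the degree depends on $R$. We correct for this by
tensoring with the cochains of a representation sphere, which form an
endotrivial complex in the sense of Miller \cite{Miller}. For
$R\le S_n$, let $o(R)$ be the number of orbits of $R$ on
$\{1,\ldots,n\}$.

\begin{proposition}\label{prop:criterion}
Let $P$ be a $p$-subgroup of $S_n$, let $j\ge0$ be even, and let $Y$ be a
bounded cochain complex of permutation $FP$-modules. Suppose that for
each $R\le P$ the cohomology of $Y(R)$ is concentrated in degree
\[ h(R)=j\,\frac{n-o(R)}{p-1}. \]
Then $H^0(Y)$ is a permutation module.
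\end{proposition}

\begin{proof}
We may assume that $P\neq1$. Let $\mathcal{G}$ be the subgroup of order
$p-1$ in the Galois group of the field of $|P|$th roots of unity. The
field of values of a non-trivial irreducible character of $P$ contains
the $p$th roots of unity, as one sees from a central element of order
$p$ modulo the kernel. So $\mathcal{G}$ acts freely on these characters.
The permutation character of $P$ on $\{1,\ldots,n\}$ is therefore
$o(P)1+\sum_{\tau\in\mathcal{G}}\psi^\tau$ for some character $\psi$.
Galois conjugate representations have fixed spaces of equal dimension,
so the fixed space of $R$ in $\psi$ has complex codimension
$(n-o(R))/(p-1)$. Let $W$ be the real representation underlying $j/2$
copies of $\psi$. Then $\dim W-\dim W^R=h(R)$.

The one-point compactification of $W$ is a finite $P$-CW complex
\cite{Illman}. Its reduced cellular cochain complex $U$ over $F$
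consists of permutation modules, and $U(R)$ is the corresponding complex
for $W^R$. Thus $U(R)$ has one-dimensional cohomology, in degree
$\dim W^R$. By the K\"unneth formula, $(Y\otimes U)(R)$ has cohomology
only in degree $\dim W$, and $H^{\dim W}(Y\otimes U)\cong H^0(Y)$. Now
apply Lemma~\ref{lem:bouc}.
\end{proof}

\section{Background on partitions and polynomial functors}

\subsection{The abacus}\label{sec:abacus}
A reference for this subsection and the next is \cite[Chapter~2]{JK}.
Removing a rim $h$-hook from $\la$ amounts to moving a bead from $x+h$ to
a gap $x$. The leg length of the hook is the number of beads strictly
between these positions. We write $\mu\preceq\la$ if $\mu$ can be
obtained from $\la$ by removing rim $p$-hooks. In this case the parity of
the sum of the leg lengths depends only on $\la$ and $\mu$. We have
$\mu\subseteq\la$ if and only if, for every $x$, there are no more beads
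after $x$ in $\beta(\mu)$ than in $\beta(\la)$.

Removing a rim $p$-hook removes one box from one component. The interval
$[x,x+p]$ across which the bead moves depends only on the diagonal of
this box, and we call it the \emph{window} of the box. The union of the
windows on an active runner is the interval from its first gap to its
last bead. We call this the \emph{span} of the runner.

Suppose that $\la$ is separated. Then the spans are disjoint, and
distinct active runners have distinct levels. Within the span of a runner
of level $j$, exactly $j$ of the other runners consist of beads, and the
rest consist of gaps. Hence a rim $pm$-hook on this runner has leg length
\begin{equation}\label{eq:leg}
jm+(\text{the leg length of the corresponding rim $m$-hook of the
component}).
\end{equation}
Every $\mu\preceq\la$ is again separated, and its active runners keep
their levels.

\subsection{Characters}
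If $x\in S_m$ and $h\in S_{n-m}$ then
\begin{equation}\label{eq:MN}
\chi^\la(xh)=\sum_\mu\chi^{\la/\mu}(x)\chi^\mu(h).
\end{equation}
By the Murnaghan--Nakayama rule, $\chi^{\la/\mu}(x)$ counts the ways to
obtain $\mu$ from $\la$ by removing rim hooks whose lengths are the cycle
lengths of $x$, in a fixed order, each with sign $(-1)^{\text{sum of leg
lengths}}$. In particular, only the hook characters of $S_p$ are non-zero
on a $p$-cycle. If $\la/\mu$ is a rim $p$-hook of leg length $j$, then
the only hook constituent of $\chi^{\la/\mu}$ is $\chi^{(p-j,1^j)}$, and
it has multiplicity one.

\subsection{Polynomial functors}\label{sec:functors}
We use the category of strict polynomial functors over $F$ \cite{FS}. In
degree $n$ it is equivalent to the category of modules for the Schur
algebra $S(N,n)$ whenever $N\ge n$, and its $\Ext$ groups agree with those
of $\GL_N$. Let $I$ be the identity functor and $A^{(k)}$ the $k$th
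Frobenius twist of $A$. For a composition $\alpha$, let $\Gamma^\alpha$,
$\Lambda^\alpha$ and $\Sym^\alpha$ be the corresponding tensor products
of divided, exterior and symmetric powers. Let $\Delta(\la/\mu)$ be the
skew Weyl functor, and $\nabla(\la)$ the dual of $\Delta(\la)$. For
$|\la/\mu|=n$ we define the $FS_n$-module
\[ S^{\la/\mu}=\Hom(\Delta(\la/\mu),I^{\otimes n}). \]
When $\mu$ is empty this is the Specht module $S^\la$. We need the
following results.

\smallskip
(P1) (See \cite{Donkin,FS}.) In each degree the category has finite
global dimension. The $\Gamma^\alpha$ are projective generators and the
$\Sym^\alpha$ are injective cogenerators. The space
$\Hom(\Gamma^\alpha,A)$ is the $\alpha$-weight space of $A$, and
$\Hom(A,\Sym^\alpha)$ has the same dimension. The space
$\Ext^i(\Delta(\la),\nabla(\mu))$ is $F$ if $i=0$ and $\la=\mu$, and is
zero otherwise. If $\Ext^1(Z,\nabla(\mu))=0$ for all $\mu$ then $Z$ has
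a Weyl filtration. Each $\nabla(\mu)$ has a finite left resolution by
sums of summands of the $\Lambda^\alpha$, and these generate the bounded
derived category.

\smallskip
(P2) The functor $\Delta(\la/\mu)(V\oplus W)$ is filtered by the
$\Delta(\tau/\mu)(V)\otimes\Delta(\la/\tau)(W)$ for
$\mu\subseteq\tau\subseteq\la$ \cite[II.4.11]{ABW}. With the
sum-diagonal adjunction and the K\"unneth formula \cite[\S1]{FFSS}, this
gives a spectral sequence, natural in $A$ and $C$,
\[ \bigoplus_\tau\Ext^*(\Delta(\tau/\mu),A)\otimes
\Ext^*(\Delta(\la/\tau),C)\Longrightarrow
\Ext^*(\Delta(\la/\mu),A\otimes C). \]
It degenerates if only one $\tau$ contributes, or if all contributions
have the same total degree. In particular, for $\mu\subseteq\la$,
\begin{equation}\label{eq:skew}
\Ext^*(\Delta(\la),\nabla(\mu)\otimes C)\cong\Ext^*(\Delta(\la/\mu),C).
\end{equation}

(P3) The Weyl functor of a disconnected diagram is the tensor product of
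those of its components. Suppose that $\la/\mu$ contains no $2\times2$
square. Let $\alpha$ list the lengths of its non-empty rows, and let $J$
be the set of pairs of adjacent rows that share a column. For
$K\subseteq J$, let $\alpha(K)$ be obtained from $\alpha$ by merging each
pair in $K$. Then $\Delta(\la/\mu)$ has a projective resolution with
$\bigoplus_{|K|=d}\Gamma^{\alpha(K)}$ in degree $d$, whose differentials
are signed comultiplications. See \cite[\S6]{AB}, and \cite[\S3]{APPRV}
for the dual form.

\section{Fixed points of $p$-cycles}

In this section $M$ is a Schurian $p$-permutation $FS_n$-module. The
\emph{support} of a subgroup of $S_n$ is the set of points that it moves.
We show that a basis vector of $M$ fixed by a product of disjoint
$p$-cycles is fixed by each of them. The first case uses the assumption
that $p$ is odd.

\begin{lemma}\label{lem:two}
If $g$ and $g'$ are disjoint $p$-cycles then $g$ acts trivially on
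$M(\gen{gg'})$.
\end{lemma}

\begin{proof}
Let $Q$ be a vertex of $M$, and $P$ a Sylow $p$-subgroup of $S_n$
containing $Q$. The support of $P$ is a union of blocks of size $p$ which
are permuted by $P$. The subgroup $P_0$ of $P$ stabilising every block is
generated by one $p$-cycle on each block. An element of $P$ outside $P_0$
moves at least $p^2>2p$ points. So if $h$ and $h'$ are disjoint
$p$-cycles with $hh'\in Q$, then $h\in P_0$. The group generated by all
such $h$ is thus a $p$-group. It is normalised by $N_{S_n}(Q)$, so it
lies in $Q$ by Lemma~\ref{lem:schurian}(i).

The same holds for the conjugates of $Q$. Hence every point of $S_n/Q$
fixed by $gg'$ is fixed by $g$. The lemma follows, since $M$ is a summand
of $F[S_n/Q]$.
\end{proof}

\begin{proposition}\label{prop:fixed}
Let $E$ be generated by disjoint $p$-cycles $g_1,\ldots,g_s$, and let $U$
be a subgroup of $E$ with the same support. Then $E$ acts trivially on
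$M(U)$.
\end{proposition}

\begin{proof}
Take a counterexample with $s$ as large as possible. Let $L$ be the
symmetric group on the fixed points of $E$. Let $D$ be an indecomposable
summand of the $F(E\times L)$-module $M(U)$ on which $E$ acts
non-trivially. By Theorem~\ref{thm:facts}(iii), $D(E)=0$. So a vertex $R$
of $D$ contains $U$ but not $E$.

We claim that $R\le E$. If not, $R$ contains an element $eh$ where
$e\in E$ and $h\in L$ has order $p$. The group $U'=\gen{U,eh}$ lies in
the group generated by $E$ and the cycles of $h$, and has the same
support. By the choice of $s$, the group $E$ acts trivially on $M(U')$,
and so on its non-zero summand $D(U')$. Hence $D(U'E)\neq0$, which
contradicts $D(E)=0$. This proves the claim. It follows that
$D\cong F[E/R]\boxtimes\Pi$ for some projective $FL$-module $\Pi$.

Let $z\in FS_n$ be the sum of all $p$-cycles. Since $M$ is Schurian, $z$
acts on $M$, and so on $M(U)$, as a scalar. The $p$-cycles that do not
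centralise $U$ add up to a sum of traces from proper subgroups of $U$,
and this acts as zero on $M(U)$. The support of a $p$-cycle centralising
$U$ is a union of $U$-orbits, so such a cycle either lies in $L$ or is a
power of some $g_i$. Hence $z$ acts on $D$ as
$z_E\otimes1+1\otimes z_L$, where $z_L\in FL$ and
\[ z_E=\sum_{i=1}^s\sum_{t=1}^{p-1}g_i^t. \]
An operator of this form is scalar only if both terms are. So the image
of $z_E$ in $F[E/R]$ is a multiple of the identity.

We may suppose that $g_1\notin R$. The coefficient of $g_1R$ in the image
of $z_E$ is zero, so $g_i^tR=g_1R$ for some $i\ne1$ and some $t$ prime to
$p$. Then $g_1g_i^{-t}$ acts trivially on $D$. By
Theorem~\ref{thm:facts}(iii), $D$ is therefore a summand of
$M(\gen{g_1g_i^{-t}})$ as an $FE$-module. By Lemma~\ref{lem:two}, $g_1$
acts trivially on $D$. This is a contradiction.
\end{proof}

Given a cycle $c$ of length $p^k>1$, let $E_c$ be the group generated by
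the $p^{k-1}$ disjoint $p$-cycles of $c^{p^{k-1}}$. It is normalised by
$c$.

\begin{corollary}\label{cor:fixed}
Let $y\in S_n$ be a $p$-element and $c$ a non-trivial cycle of $y$. Let
$X$ be a basis of $M$ permuted by $\gen yE_c$. Then every element of $X$
fixed by $y$ is fixed by $E_c$.
\end{corollary}

\begin{proof}
The assertion is that $\dim M(\gen y)=\dim M(\gen yE_c)$, so it does not
depend on $X$. We use induction on the order $p^a$ of $y$. Let $E$ be the
product of the groups $E_{c'}$ over the cycles $c'$ of $y$ of length
$p^a$. Choose $X$ to be permuted by the $p$-group $\gen yEE_c$, and let
$v\in X$ be fixed by $y$. By Proposition~\ref{prop:fixed}, applied with
$U=\gen{y^{p^{a-1}}}$, the vector $v$ is fixed by $E$. If $c$ has length
$p^a$ we are done.

Otherwise $a\ge2$. A cycle $c'$ of length $p^a$ lies in a wreath product
$C_p\wr C_{p^{a-1}}$ with base group $E_{c'}$, and a suitable element of
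$c'E_{c'}$ has order $p^{a-1}$. So there is $b\in E$ such that $yb$ has
order $p^{a-1}$. Now $yb$ fixes $v$ and has $c$ as a cycle. By induction
$E_c$ fixes $v$.
\end{proof}

We fix some notation for use here and in \S 5. Given $r$ with $rp\le n$,
identify $rp$ of the points with $\Fp\times\{1,\ldots,r\}$. Let $g_i$ be
the $p$-cycle $(a,i)\mapsto(a+1,i)$, and put $E_r=\gen{g_1,\ldots,g_r}$.
Let $T=\Fp^\times$. Then
\[ N_{S_n}(E_r)=\bigl(E_r\rtimes(T\wr S_r)\bigr)\times S_{n-rp}, \]
where the $i$th copy of $T$ scales $\Fp\times\{i\}$ and $S_r$ acts on the
second coordinate.

\begin{proposition}\label{prop:character}
Let $\sigma\in S_r$ and $h\in S_{n-rp}$. If the cycle lengths of
$x\in S_{rp}$ are $p$ times those of $\sigma$, then
$\chi_{M(E_r)}(\sigma,h)=\chi_M(xh)$.
\end{proposition}

\begin{proof}
We may take $x$ to be the product of $\sigma$ with one $g_i$ from each
cycle of $\sigma$. Let $y$ be the $p$-part of $xh$. A cycle of $x$ of
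length $pm$ has as its $m$th power the product of the $g_i$ in its
support. So $E_r$ is the product of the groups $E_c$ over the cycles $c$
of $y$ that lie in the support of $E_r$. Write the restriction of $M$ to
$N_{S_n}(E_r)$ as $M(E_r)\oplus M'$, with $M'(E_r)=0$. Choose bases of
the two summands that are permuted by $\gen yE_r$. No basis vector of
$M'$ is fixed by $E_r$, so by Corollary~\ref{cor:fixed} none is fixed by
$y$. By Theorem~\ref{thm:facts}(iv), $\chi_{M'}(xh)=0$.
\end{proof}

\section{Irreducible characters of $p$-permutation modules}

The goal of this section is the following implication.

\begin{proposition}\label{prop:necessary}
If $M$ is a $p$-permutation $FS_n$-module with $\chi_M=\chi^\la$, then
$\la$ is admissible.
\end{proposition}

Fix such a module $M$. For $\mu\preceq\la$, let $f^{\la/\mu}$ be the
number of ways to obtain $\mu$ from $\la$ by removing rim $p$-hooks one
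at a time. By \eqref{eq:MN} and Proposition~\ref{prop:character} with
$\sigma=1$, the character of $M(E_r)$ as a module for $S_{n-rp}$ is
\begin{equation}\label{eq:total}
\sum_{\mu\preceq\la,\ |\mu|=n-rp}\pm f^{\la/\mu}\chi^\mu,
\end{equation}
where the sign is the parity of the sum of the leg lengths. Since this is
a character, all the signs are positive, for all $r$. Hence \emph{every
rim $p$-hook of every $\mu\preceq\la$ has even leg length}.

\begin{lemma}\label{lem:spans}
The spans of the active runners of $\la$ are disjoint. Moreover:

\emph{(i)} the leg length of the rim $p$-hook that removes a given box
from a component depends only on that box;

\emph{(ii)} boxes on different runners give different leg lengths;

\emph{(iii)} if $\mu,\mu'\preceq\la$ and $\mu'\subseteq\mu$, then
$\mu'\preceq\mu$.
\end{lemma}

\begin{proof}
If two spans meet, then there are boxes on different runners with windows
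$[x,x+p]$ and $[x',x'+p]$, where $x<x'<x+p$. Choose $\mu\preceq\la$ in
which both boxes are removable. Removing the second box changes the leg
length of the first hook by one. This is impossible, as all leg lengths
are even.

Thus removing hooks on one runner does not alter the abacus within the
span of another. This gives (i). It also shows that a bead lying in a
window of another runner precedes the first gap on its own runner. Hence:
\begin{equation}\label{eq:monotone}
\parbox{0.8\textwidth}{given two windows, neither belonging to the runner
$\rho$, if $\rho$ has a bead in the later one then it has a bead in the
earlier one.}
\end{equation}
Now take windows on two different runners. The runner of the later window
has a bead in the earlier window, while the runner of the earlier window
has none in the later. With \eqref{eq:monotone} this gives (ii).

For (iii), compare the numbers of beads after $x$ in $\beta(\mu)$ and
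$\beta(\mu')$. If $x$ lies in the span of a runner $\rho$, then the
difference comes from $\rho$ alone. If not, then $\rho$ contributes
nothing to the difference. So each component of $\mu'$ is contained in
the corresponding component of $\mu$.
\end{proof}

We next read off the leg lengths from the action of $T$. For a
homomorphism $\theta:T\to F^\times$, let $X_\theta$ be the indecomposable
$p$-permutation $FS_p$-module with $X_\theta(E_1)\cong\theta$. Its
character takes the value $1$ on $g_1$, and so has a hook constituent. We
fix one such constituent for each $\theta$, and write it as
$\chi^{(p-\ell(\theta),1^{\ell(\theta)})}$.

\begin{lemma}\label{lem:summand}
Let $W$ be a $p$-permutation $FS_m$-module, where $m\ge p$. Write
$W(E_1)=\bigoplus_\theta\theta\boxtimes W_\theta$ as a module for
$T\times S_{m-p}$. Then $\bigoplus_\theta X_\theta\boxtimes W_\theta$ is
a summand of the restriction of $W$ to $S_p\times S_{m-p}$.
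\end{lemma}

\begin{proof}
Let $D$ be an indecomposable summand of the restriction with
$D(E_1)\ne0$. Since $E_1$ is a Sylow $p$-subgroup of $S_p$, the module
$D$ has a vertex of the form $E_1\times R$. Its Brauer quotient at this
vertex is $\theta\boxtimes\Pi$ for some $\theta$ and some indecomposable
projective module $\Pi$. By Theorem~\ref{thm:facts}(ii),
$D\cong X_\theta\boxtimes D'$ for some $D'$. Then
$D(E_1)\cong\theta\boxtimes D'$. Summing over all such $D$ gives the
result.
\end{proof}

The module $M(E_r)$ is a direct sum of weight spaces for $T^r$. For
$\bj=(j_1,\ldots,j_r)$, let $M_{\bj}$ be the sum of the weight spaces for
those $(\theta_1,\ldots,\theta_r)$ with $\ell(\theta_i)=j_i$ for all $i$.
This is a $p$-permutation $FS_{n-rp}$-module. Let $f_{\bj}^{\la/\mu}$ be
the number of ways to obtain $\mu$ from $\la$ by removing rim $p$-hooks
with leg lengths $j_1,\ldots,j_r$, in this order.

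\begin{lemma}\label{lem:weights}
The character of $M_{\bj}$ is $\sum_\mu f_{\bj}^{\la/\mu}\chi^\mu$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Let
$\bj'=(j_1,\ldots,j_{r-1})$. Apply Lemma~\ref{lem:summand} to
$W=M_{\bj'}$, with $g_r$ as the $p$-cycle. Then $M_{\bj}$ is the sum of
the $W_\theta$ with $\ell(\theta)=j_r$. So the multiplicity of
$\chi^{\mu'}$ in the character of $M_{\bj}$ is at most
\[ \sum_\mu f_{\bj'}^{\la/\mu}\,
\bigl\langle\chi^{\mu/\mu'},\chi^{(p-j_r,1^{j_r})}\bigr\rangle. \]
By \eqref{eq:total} we need only consider $\mu'\preceq\la$. By
Lemma~\ref{lem:spans}(iii), each $\mu/\mu'$ that contributes to the sum
is then a rim $p$-hook. The sum is therefore $f_{\bj}^{\la/\mu'}$. When
we add these inequalities over all $\bj$, both sides become
$f^{\la/\mu'}$, by \eqref{eq:total}. So each of them is an equality.
\end{proof}

\begin{lemma}\label{lem:separated}
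The partition $\la$ is separated, and its active runners have even level.
\end{lemma}

\begin{proof}
Let $\la$ have $p$-core $\gamma$ and weight $w$. The group $S_w$ permutes
the summands $M_{\bj}$ of $M(E_w)$ by permuting the entries of $\bj$. So
$f_{\bj}^{\la/\gamma}$ is a symmetric function of $\bj$. Hence every leg
length that occurs while reducing $\la$ to $\gamma$ also occurs at the
last step of some such reduction. The last step removes the box $(1,1)$
of a component. By Lemma~\ref{lem:spans}(ii), all the boxes on a given
runner therefore give the same leg length.

The condition for being separated holds for two active runners by
Lemma~\ref{lem:spans}, and it always holds for two inactive runners.
Suppose that it fails for an active runner with span $[g,b]$ and an
inactive runner with last bead $b'$. Then $g<b'$ and $b'+p<b$. So the
inactive runner has a bead in the window $[g,g+p]$, but none in the
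window $[b-p,b]$. By \eqref{eq:monotone} these two windows give different
leg lengths, a contradiction. Finally, the levels are leg lengths, and so
are even.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
We use induction on $n$. Fix an active runner of $\la$, with level $j$
and component $\nu$. We must show that $\nu$ is $j$-pure. Let $r=|\nu|$,
and let $\mu\preceq\la$ be obtained by removing all $r$ hooks on this
runner. Put $Z=M_{(j,\ldots,j)}$. This is a summand of $M(E_r)$ as a
module for $(T\wr S_r)\times S_{n-rp}$.

By Lemma~\ref{lem:weights}, the character of $Z$ on $S_{n-rp}$ is a
multiple of $\chi^\mu$, and $\chi^\mu$ occurs in no other $M_{\bj}$. So
Proposition~\ref{prop:character} and \eqref{eq:MN} give
$\chi_Z(\sigma,h)=\chi^{\la/\mu}(x)\chi^\mu(h)$, with $\sigma$, $x$ and
$h$ as in that proposition. Since $j$ is even, \eqref{eq:leg} and the
Murnaghan--Nakayama rule give $\chi^{\la/\mu}(x)=\chi^\nu(\sigma)$. Thus
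the restriction of $Z$ to $S_r\times S_{n-rp}$ has the irreducible
character $\chi^\nu\times\chi^\mu$. By Lemma~\ref{lem:schurian}(ii) this
restriction is $M'\boxtimes M''$, where $M'$ is a $p$-permutation
$FS_r$-module with $\chi_{M'}=\chi^\nu$. By induction $\nu$ is
admissible. As distinct active runners have distinct levels, it remains
to show that every active runner of $\nu$ has level $j$.

Suppose that $\nu$ has an active runner of level $j'$. Then $r\ge p$.
Identify $\{1,\ldots,p\}$ with $\Fp$, so that the support of $E_p$
becomes $\Fp^2$. Let $u=g_1\cdots g_p$ be translation by $(1,0)$, and let
$v\in S_r$ be translation by $(0,1)$. The group $R=\gen{u,v}$ is
normalised by $\GL_2(\Fp)$. Write the diagonal subgroup of $\GL_2(\Fp)$
as $T_1\times T_2$, where $T_i$ scales the $i$th coordinate. Then
$T_1\le T^r$ and $T_2\le S_r$.

Consider the action of $T_1\times T_2$ on $Z(\gen v)$. By
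Lemma~\ref{lem:weights} for $M'$, the group $T_2$ has a weight $\theta'$
on this space with $\ell(\theta')=j'$. The element $v$ permutes the
$T^r$-weight spaces of $Z$, and only those that it stabilises contribute
to $Z(\gen v)$. These have $\theta_1=\cdots=\theta_p=\theta$ for some
$\theta$ with $\ell(\theta)=j$, and $T_1$ acts on them by
$\theta^p=\theta$. So $Z(\gen v)$ has a $(T_1\times T_2)$-weight
$(\theta,\theta')$ with $\ell(\theta)=j$ and $\ell(\theta')=j'$. By
Theorem~\ref{thm:facts}(iii), $Z$ is a summand of the restriction of $M$
to $N_{S_n}(E_r)$. Since $u$ acts trivially on $Z$, we have
$Z(\gen v)=Z(R)$. Hence $(\theta,\theta')$ is a weight of $M(R)$.

The transvection $(a,b)\mapsto(a+b,b)$ lies in $E_p$. By
Proposition~\ref{prop:fixed} it acts trivially on $M(\gen u)$, and so on
$M(R)$. Its conjugates in $\GL_2(\Fp)$ generate $\SL_2(\Fp)$, which
therefore acts trivially on $M(R)$. Considering the diagonal matrices of
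determinant $1$, we get $\theta=\theta'$. Hence $j=j'$.
\end{proof}

\section{Extensions by Frobenius twists}

We now prepare for the converse. The main step is
Proposition~\ref{prop:untwist}, which shows that, for a separated
partition with one active runner, removing a Frobenius twist corresponds
to passing to the $p$-quotient. We begin with arbitrary partitions.

\begin{lemma}\label{lem:bott}
Let $\mu\subseteq\la$. Then $\Ext^*(\Delta(\la/\mu),(\Lambda^m)^{(1)})$ is
zero unless $\beta(\la)$ is obtained from $\beta(\mu)$ by adding $p$ to
each element of a set $X$ of $m$ beads. In that case it is
one-dimensional, and its degree is the number of pairs $(x,x')$ with
$x\in X$, $x'\in\beta(\mu)\setminus X$ and $x<x'<x+p$.
\end{lemma}

\begin{proof}
Let $G=\GL_N$ with $N\ge|\la|$, and let $B$ be the lower triangular Borel
subgroup. Write $H^i(\xi)$ for the derived functors of induction from $B$
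to $G$, applied to a weight $\xi$. By \eqref{eq:skew}, Kempf's theorem
and the tensor identity, the space in question is
\[ \Ext_B^*\bigl(\Delta(\la),\mu\otimes\Lambda^m(F^N)^{(1)}\bigr). \]
The second argument is filtered by the weights $\xi$ obtained by adding
$p$ to $m$ distinct entries of $\mu$.

For such a weight, consider the sequence $(\xi_i-i)_{1\le i\le N}$.
Whenever a smaller term precedes a larger one, the two differ by less
than $p$. By \cite[II.5.4]{Jantzen}, if two such terms are adjacent and
$\xi'$ is the weight obtained by swapping them, then
$H^{i+1}(\xi)\cong H^i(\xi')$ for all $i$. By the same result, if two
adjacent terms are equal then all the cohomology vanishes. We may sort
the sequence using only swaps of this kind. So $H^*(\xi)=0$ if the
sequence has a repeated term. Otherwise $H^*(\xi)$ is $\nabla(\tau)$,
where $(\tau_i-i)$ is the sorted sequence, and it lies in degree equal to
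the number of inversions.

By (P1), only the weights $\xi$ with $\tau=\la$ contribute. There is at
most one, because $X$ is determined by counting the beads after each
position on each runner of $\la$ and $\mu$. The inversions are the pairs
$(x,x')$ in the statement.
\end{proof}

In the situation of the lemma we have $\mu\preceq\la$. By (P2), the same
conclusion follows from the non-vanishing of
$\Ext^*(\Delta(\la/\mu),(\Lambda^\alpha)^{(1)})$ for any $\alpha$. Since
the $\Lambda^\alpha$ generate the derived category,
\begin{equation}\label{eq:vanish}
\Ext^*(\Delta(\la/\mu),A^{(1)})=0\quad\text{for all $A$, unless
$\mu\preceq\la$.}
\end{equation}

Until Proposition~\ref{prop:concentrated}, let $\la$ be separated, with a
unique active runner, of level $j$ and with component $\nu$. The
partitions $\mu\preceq\la$ correspond to the partitions
$\kappa\subseteq\nu$, and we denote them by $\la[\kappa]$. For
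$\kappa\subseteq\eta\subseteq\nu$ put
\[ \cH^*(\eta/\kappa;A)=
\Ext^*\bigl(\Delta(\la[\eta]/\la[\kappa]),A^{(1)}\bigr). \]
By (P2) and \eqref{eq:vanish} there is a spectral sequence
\begin{equation}\label{eq:ss}
\bigoplus_{\kappa\subseteq\zeta\subseteq\eta}
\cH^*(\zeta/\kappa;A)\otimes\cH^*(\eta/\zeta;C)\Longrightarrow
\cH^*(\eta/\kappa;A\otimes C).
\end{equation}

\begin{lemma}\label{lem:strips}
Let $|\eta/\kappa|=m$. If $\eta/\kappa$ is a vertical strip then
$\cH^*(\eta/\kappa;\Lambda^m)$ is one-dimensional and lies in degree
$jm$; otherwise it is zero. The same holds for $\Sym^m$, with horizontal
strips in place of vertical strips.
\end{lemma}

\begin{proof}
The statement for $\Lambda^m$ is a special case of Lemma~\ref{lem:bott}.
For $\Sym^m$ we use induction on $m$, the case $m=0$ being clear.

Suppose first that $\eta/\kappa$ contains a $2\times2$ square. Then there
is no $\zeta$ such that $\zeta/\kappa$ is a vertical strip and
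$\eta/\zeta$ is a horizontal strip. By \eqref{eq:ss} and induction,
$\cH^*(\eta/\kappa;\Lambda^{m-i}\otimes\Sym^i)=0$ for $i<m$. The exact
Koszul complex
\[ 0\to\Lambda^m\to\Lambda^{m-1}\otimes\Sym^1\to\cdots\to\Sym^m\to0 \]
now shows that $\cH^*(\eta/\kappa;\Sym^m)=0$.

In the remaining case the connected components of $\eta/\kappa$ are rim
hooks. Hence so are those of $\la[\eta]/\la[\kappa]$, and their sizes are
divisible by $p$. We compute with the resolution in (P3). In the rim hook
given by moving a bead from $x$ to $x+pt$, the $i$th and $(i+1)$th boxes,
counted from the bottom left, are in different rows exactly when $x+i$ is
a bead. So $J=J_0\sqcup J_1$, where $J_0$ comes from beads on the active
runner and $J_1$ from beads on the other runners. We have $|J_1|=jm$, and
$J_0$ is empty exactly when $\eta/\kappa$ is a horizontal strip.

The space $\Hom(\Gamma^{\alpha(K)},(\Sym^m)^{(1)})$ is spanned by a single
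monomial if all parts of $\alpha(K)$ are divisible by $p$, that is, if
$K\supseteq J_1$. Otherwise it is zero. The maps induced by
comultiplication identify two variables, and so are isomorphisms between
these one-dimensional spaces. The complex is thus a cube of isomorphisms,
indexed by the subsets of $J_0$ and starting in degree $jm$. It is exact
unless $J_0$ is empty, in which case it is $F$ in degree $jm$.
\end{proof}

\begin{proposition}\label{prop:untwist}
Let $\kappa\subseteq\nu$ and let $A$ be homogeneous of degree
$m=|\nu/\kappa|$. Then for all $i\in\mathbf{Z}$,
\[ \cH^{i+jm}(\nu/\kappa;A)\cong\Ext^i(\Delta(\nu/\kappa),A). \]
\end{proposition}

\begin{proof}
First let $\kappa=\varnothing$, and put
$\Phi^i(A)=\cH^{i+jm}(\nu/\varnothing;A)$. By \eqref{eq:ss} and
Lemma~\ref{lem:strips}, $\Phi^i$ vanishes on all $\Sym^\alpha$ and
$\Lambda^\alpha$ when $i\ne0$, and $\dim\Phi^0(\Sym^\alpha)$ is the
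Kostka number $K_{\nu\alpha}$. Every $A$ has a finite injective
resolution, so $\Phi^i=0$ for $i<0$. Hence $\Phi^0$ is left exact, and
the $\Phi^i$ are its derived functors. A left exact linear functor on the
finite-dimensional modules for a finite-dimensional algebra is
representable. So $\Phi^i\cong\Ext^i(Z,-)$ for some $Z$ of degree $m$.

We have $\Ext^i(Z,\Lambda^\alpha)=0$ for all $i>0$. By (P1) and dimension
shifting, $\Ext^1(Z,\nabla(\tau))=0$ for all $\tau$, and so $Z$ has a
Weyl filtration. Its weight multiplicities are the $K_{\nu\alpha}$.
Therefore $Z\cong\Delta(\nu)$. This proves the case $\kappa=\varnothing$,
and the same argument applies with any $\zeta\subseteq\nu$ in place of
$\nu$.

Now let $\kappa$ be arbitrary. By what we have shown,
$\cH^*(\zeta/\varnothing;\nabla(\kappa))$ is zero for $\zeta\neq\kappa$,
and is $F$ in degree $j|\kappa|$ for $\zeta=\kappa$. So \eqref{eq:ss}
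gives the first of the isomorphisms
\[ \cH^{i+jm}(\nu/\kappa;A)\cong
\cH^{i+j|\nu|}(\nu/\varnothing;\nabla(\kappa)\otimes A)\cong
\Ext^i(\Delta(\nu),\nabla(\kappa)\otimes A). \]
The result follows from \eqref{eq:skew}.
\end{proof}

\begin{proposition}\label{prop:concentrated}
Let $\la$ be $j$-pure, let $\mu\subseteq\la$, and let
$k_1,\ldots,k_t\ge0$. Then
$\Ext^*(\Delta(\la/\mu),I^{(k_1)}\otimes\cdots\otimes I^{(k_t)})$ is
concentrated in degree
\[ j\sum_{i=1}^t\frac{p^{k_i}-1}{p-1}. \]
\end{proposition}

\begin{proof}
We use induction on $|\la|$. Write the second argument as
$I^{\otimes f}\otimes C^{(1)}$, where $C$ is the tensor product of the
$I^{(k_i-1)}$ with $k_i\ge1$. Let $m$ be the degree of $C$. Since
$I^{\otimes f}$ is injective, we may assume that $m>0$, and by (P2) it
suffices to show that each $\Ext^*(\Delta(\la/\tau),C^{(1)})$ is
concentrated in the stated degree. By \eqref{eq:vanish} this space is
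zero unless $\la$ has an active runner and $\tau=\la[\kappa]$ for some
$\kappa$. The component $\nu$ is then $j$-pure. By
Proposition~\ref{prop:untwist} and induction, the space is concentrated
in degree
\[ jm+j\sum_{k_i\ge1}\frac{p^{k_i-1}-1}{p-1}
=j\sum_{k_i\ge1}\Bigl(p^{k_i-1}+\frac{p^{k_i-1}-1}{p-1}\Bigr)
=j\sum_{i=1}^t\frac{p^{k_i}-1}{p-1}. \qedhere \]
\end{proof}

\section{Proof of the main theorem}

The link between \S 6 and the symmetric group is that the Brauer
homomorphism turns tensor powers into Frobenius twists.

\begin{proposition}\label{prop:pure}
If $j$ is even, $\la$ is $j$-pure and $\mu\subseteq\la$, then
$S^{\la/\mu}$ is a $p$-permutation module.
\end{proposition}

\begin{proof}
Let $n=|\la/\mu|$. Evaluating functors on $V=F^N$, where $N\ge n$, we
work with modules for the Schur algebra $\mathcal{S}=S(N,n)$. Take a
finite projective resolution $P_\bullet$ of $\Delta(\la/\mu)$, and put
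$Y=\Hom_{\mathcal{S}}(P_\bullet,V^{\otimes n})$. For an idempotent
$e\in\mathcal{S}$ we have
$\Hom_{\mathcal{S}}(\mathcal{S}e,V^{\otimes n})=eV^{\otimes n}$, and this
is a summand of the permutation module $V^{\otimes n}$. So $Y$ is a
bounded complex of $p$-permutation $FS_n$-modules with
$H^0(Y)=S^{\la/\mu}$. For the same reason, for each $p$-subgroup $R$ of
$S_n$,
\[ Y(R)\cong\Hom_{\mathcal{S}}\bigl(P_\bullet,V^{\otimes n}(R)\bigr). \]

Let the orbits of $R$ have sizes $p^{k_1},\ldots,p^{k_t}$. Given
$v_1,\ldots,v_t\in V$, form the pure tensor with $v_i$ in every position
of the $i$th orbit. When this is expanded in the standard basis, the
terms that are not constant on the orbits vanish in $V^{\otimes n}(R)$.
So its image in $V^{\otimes n}(R)$ is additive and $p^{k_i}$-semilinear
in $v_i$. We obtain a $\GL(V)$-equivariant map
\[ V^{(k_1)}\otimes\cdots\otimes V^{(k_t)}\to V^{\otimes n}(R). \]
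It takes a basis to a basis, by Theorem~\ref{thm:facts}(i). Hence the
cohomology of $Y(R)$ is the space in
Proposition~\ref{prop:concentrated}, and is concentrated in degree
$j(n-t)/(p-1)$. By Proposition~\ref{prop:criterion}, $S^{\la/\mu}$
restricts to a permutation module on a Sylow $p$-subgroup of $S_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (i) holds. Since $S^\la$ is Schurian, $\chi_{S^\la}=\chi^\mu$
for some $\mu$, and $\chi^\mu$ agrees with $\chi^\la$ on $p$-regular
elements. For odd $p$, the rows of the decomposition matrix of $S_n$ are
distinct \cite{WildonRows}. So $\mu=\la$, and (ii) holds.
Proposition~\ref{prop:necessary} shows that (ii) implies (iii).

Suppose that (iii) holds. Let $\la$ have $p$-core $\gamma$ and weight
$w$, and put $c=|\gamma|$. If $w=0$ then $S^\la$ is projective, so assume
that $w>0$. For each active runner $\rho$, let $\la_\rho\preceq\la$ be
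obtained by removing all the hooks on the other runners. Then $\la_\rho$
is $j$-pure, where $j$ is the level of $\rho$. Since the spans are
disjoint, $\la/\gamma$ is the union of the diagrams $\la_\rho/\gamma$,
and no two of these share a row or column. Hence
$\Delta(\la/\gamma)\cong\bigotimes_\rho\Delta(\la_\rho/\gamma)$, and
$S^{\la/\gamma}$ is induced from the outer tensor product of the
$S^{\la_\rho/\gamma}$. By Proposition~\ref{prop:pure}, $S^{\la/\gamma}$
is a $p$-permutation module.

The module $S^\gamma$ is simple and projective. Let $e_\gamma\in FS_c$ be
its block idempotent. Then
$e_\gamma I^{\otimes c}\cong\nabla(\gamma)\otimes S^\gamma$, so
\eqref{eq:skew} gives
\[ e_\gamma S^\la\cong S^\gamma\boxtimes S^{\la/\gamma} \]
as modules for $H=S_c\times S_{pw}$. This is a $p$-permutation module.

The block $\mathcal{B}$ containing $S^\la$ has a Sylow $p$-subgroup of
$S_{pw}$ as a defect group, and $H$ contains its normaliser. The Brauer
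correspondent $b$ of $\mathcal{B}$ in $H$ is the product of
$e_\gamma FS_c$ with the principal block of $S_{pw}$; see
\cite[\S\S6--7]{Wildon}. As a bimodule, $\mathcal{B}$ is the Green
correspondent of $b$ \cite[\S14]{Alperin}, and so it is a summand of
$FS_n\otimes_{FH}b\otimes_{FH}FS_n$. Tensoring with $S^\la$ shows that
$S^\la$ is a summand of the module induced from $bS^\la$. But $bS^\la$ is
a summand of $e_\gamma S^\la$. Hence $S^\la$ is a $p$-permutation module,
and (i) holds.
\end{proof}

\section{Simple Specht modules and other special cases}

In our terminology, the classification of simple Specht modules in
\cite{Fayers04,Fayers05,Lyle} reads as follows. The module $S^\la$ is
simple if and only if $\la$ is separated, each active runner has level
$0$ or $p-1$, and the components label simple Specht modules, with a
component of level $0$ being $p$-regular and one of level $p-1$ being
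$p$-restricted. A partition is $p$-regular exactly when it has no rim
$p$-hook of leg length $p-1$, and $p$-restricted exactly when it has none
of leg length $0$. By induction, it follows that \emph{$S^\la$ is simple
if and only if $\la$ is admissible and all its levels are $0$ or $p-1$}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $p=3$ the only even levels are $0$ and $p-1$, which gives (i). For
(ii), place any non-empty $p$-core on one runner. Fill two other runners
with beads until after its last bead, and end the remaining runners
before its first gap. After a translation this is the bead set of a
$2$-pure partition, whose weight is the size of the chosen core. Since
$0<2<p-1$, its Specht module is not simple. In (iii) every component has
size less than $p$, and so is a $p$-core.
\end{proof}

Jiang's theorems for odd $p$ are recovered as follows. A rim hook of a
two-part partition has leg length at most $1$. So an admissible two-part
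partition has only the level $0$, and its Specht module is simple. Next
let $\la=(n-r,1^r)$. If $p$ does not divide $n$ then $S^\la$ is simple. If
$p$ divides $n$ then there is one active runner, and its component is a
hook. The boxes in the arm of this hook give leg length $0$, those in its
leg give $p-1$, and the box $(1,1)$ gives the remainder of $r$ modulo
$p$. So $\la$ is admissible exactly when $r\in\{0,n-1\}$, or $n=p$ and
$r$ is even.

We finish with an example in which the recursion matters. Let $p=5$ and
\[ \la=(13,11,11,8,8,5,5,5,3,3,3,1,1), \]
a partition of $77$ of weight $5$. It is separated, with one active
runner, of level $2$ and with component $(3,1,1)$. This component is a
single $5$-hook of leg length $2$, and so is $2$-pure. Hence $S^\la$ has
trivial source. Now take any separated partition with a single active
runner, of level $2$ and with component $(5)$. Every rim $5$-hook removed
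on the way to its core has leg length $2$, just as for $\la$. But $(5)$
is not $2$-pure, so its character is not afforded by any $5$-permutation
module.

\end{document}
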